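# Optimal Growth in Hartogs Type Theorems on Coverings of Strongly Pseudoconvex Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider continuous $CR$ functions on boundaries of lifted domains in coverings of strongly pseudoconvex manifolds. Every such function extends holomorphically off the lifted exceptional set. It extends across this set if its exponential type is below a constant, and this bound is sharp in every dimension. For surfaces we also find the critical growth on individual coverings: on arbitrary coverings when the exceptional curve is smooth (among doubling growth rates), and on universal coverings of good resolutions of normal singularities.

## 1. Introduction.

**1.1.** Gromov, Henkin and Shubin [GHS] asked for an $L^2$ version of the Hartogs–Bochner theorem on coverings of strongly pseudoconvex manifolds. Brudnyi [B1, Theorem 1.1] proved one for $CR$ functions that (1) have uniformly bounded $l_2$ norms on the fibres and (2) are Lipschitz with respect to these norms. He also assumed that the boundary avoids the exceptional set. In [B1, Remark 1.4] he asked how far (2) is needed, and whether growth conditions can be omitted altogether.

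We remove (2) and the assumption on the boundary, and replace (1) by an exponential bound. This bound cannot be improved, so the second question has a negative answer. We then study the finer problem of the critical growth on a given covering.

**1.2.** For bounded domains in Stein manifolds the extension theorem is due to Harvey and Lawson [HL]. On coverings of Stein manifolds, Brudnyi treated continuous data with weighted $l_p$ bounds [B2] and locally Lipschitz data of double exponential growth [B3]. The Stein case is also closely related to Kerner's theorem on envelopes of holomorphy of coverings [Ke]. The study begun in [B1] is continued in [B4]. I could not consult that paper, and claim no priority for special cases of Theorems 1.1 and 1.2 that it may contain.

Colţoiu and Tibăr [CT] constructed Stein coverings of punctured surface singularities. The existence of non-extendable functions, without growth estimates, is implicit in their work.

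**1.3.** Let $M\subset\subset N$ be a strongly pseudoconvex domain in a complex manifold of dimension $n\ge2$. Its *exceptional set* $C$ is the union of its compact subvarieties of positive dimension. Let $r:M'\to M$ be a connected unbranched covering, and write $X'=r^{-1}(X)$ for $X\subset M$. Functions and forms on $M$ are identified with their pullbacks. A Riemannian metric on $N$ induces a path metric $d$ on $M'$. Put $\delta=\min(1,\operatorname{dist}(\cdot,C))$.

Let $\widetilde D\subset\subset M$ be a domain with connected $C^1$ boundary, which may meet $C$. Let $D$ be a component of $r^{-1}(\widetilde D)$. A *$CR$ function* is an $f\in C(bD)$ with $\int_{bD}f\,\bar\partial\alpha=0$ for all smooth compactly supported $(n,n-2)$-forms $\alpha$. It is *extendable* if it is the boundary value of a function in $\mathcal O(D)\cap C(\overline D)$. Fix $o\in M'$ and set
$$L_f(R)=\sup\{\log^+|f(y)|:\ y\in bD,\ d(o,y)\le R\},\qquad \sigma(f)=\liminf_{R\to\infty}\frac{L_f(R)}R .$$
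By $|\cdot|_{p,x}$ we denote the $l_p$ norm on $r^{-1}(x)\cap\overline D$.

**Theorem 1.1.** *There is $A>0$, depending only on $M$, $\widetilde D$ and the metric, such that the following holds for every $CR$ function $f$.*

*(a) If $A\sigma(f)<1$, then $f$ has an extension $\hat f\in\mathcal O(D)\cap C(\overline D)$.*

*(b) If $\sigma(f)<\infty$, then $f$ extends meromorphically to $D$, continuously up to $bD\setminus C'$. The poles lie in $C'$ and have order at most $A\sigma(f)$.*

*(c) If $1\le p\le\infty$ and $\sup_{b\widetilde D}|f|_{p,x}<\infty$, then (a) applies and $\sup_{\widetilde D}|\hat f|_{p,x}=\sup_{b\widetilde D}|f|_{p,x}$.*

The case $p=2$ of (c) contains [B1, Theorem 1.1]. The constant $A$ comes from the next result, which has no growth hypothesis.

**Theorem 1.2.** *For every $CR$ function $f$ there is a unique $\hat f\in\mathcal O(D\setminus C')\cap C(\overline D\setminus C')$ equal to $f$ on $bD\setminus C'$. For each $z\in\overline D\setminus C'$ there is $y\in bD$ with*
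$$\hat f(z)=f(y),\qquad d(z,y)\le A\log\frac1{\delta(z)}+A_1.\tag{1.1}$$
*The constants $A,A_1$ depend only on $M$, $\widetilde D$ and the metric.*

**Remark 1.3.** (A) Theorem 1.1 holds with any $A$ for which (1.1) holds. For every $n\geq 2$, Section 2.5 gives such an $A$ and a non-extendable $f$ with $L_f(R)=R/A+O(1)$. So (a) and (b) are sharp.

(B) If $C$ has no component of dimension $n-1$, the proof shows that every $CR$ function is extendable.

**1.4.** A particular covering may allow much faster growth. A *gauge* is a nondecreasing $w:[1,\infty)\to[1,\infty)$ with $w(2t)=O(w(t))$.

**Theorem 1.4.** *Let $C$ be a smooth hypersurface with negative normal bundle, disjoint from $b\widetilde D$. Let $\Delta$ be the Laplacian of a Kähler metric on $C$, and let $w$ be a gauge. Consider the statements:*

*(i) some $CR$ function with $L_f=O(w)$ is not extendable;*

*(ii) some component of $C'\cap D$ carries a subharmonic function $u$ with $\Delta u\ge1$ and $u\le \mathrm{const}\cdot w(1+d(o,\cdot))$.*

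*Then (i) implies (ii). If $n=2$, they are equivalent.*

For $n=2$ the normal bundle is automatically negative.

**Corollary 1.5.** *Suppose in addition that $r$ is regular, $C\subset\widetilde D$, and $C'$ is connected. If all bounded harmonic functions on $C'$ are constant, then every $CR$ function with $L_f(R)=O(R)$ is extendable. For $n=2$ the converse holds.*

The last result applies to a good resolution of any normal surface singularity.

**Theorem 1.6.** *Let $n=2$, and let $C\subset\widetilde D$ be a connected curve with simple normal crossings such that $\pi_1(C)\to\pi_1(M)$ is an isomorphism. Assume this group is infinite, and let $M'$ be the universal covering. Let $g$ be the largest genus of a component of $C$, and put*
$$\gamma(R)=R\ \ (g\ge2),\qquad \gamma(R)=R^2\ \ (g=1),\qquad \gamma(R)=e^R\ \ (g=0).$$
*There are $0<b_0<b_1$ such that every $CR$ function with $L_f(R)\le\gamma(b_0R)$ for large $R$ is extendable, while some $CR$ function with $L_f(R)\le\gamma(b_1R)$ for large $R$ is not.*

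**Remark 1.7.** For $n\ge3$, (ii) does not imply (i). Take the disc bundle of a negative line bundle over $\mathbb P^{n-2}\times(\mathbb C/\Lambda)$ and its universal covering. Then (ii) holds with $w(t)=t^2$. But the negative Laurent coefficients of $\hat f$ restrict to sections of negative bundles on the slices $\mathbb P^{n-2}$, so they vanish. We do not determine the critical growth on every covering when $n\ge3$ or when $C$ is singular.

## 2. Proof of Theorem 1.1.

In this section we deduce Theorem 1.1 from Theorem 1.2, which is proved in Section 3. Constants implied by $\lesssim$ never depend on the point or the sheet. We abbreviate plurisubharmonic to psh.

**2.1.** By Hironaka's theorems [Hi] there is a modification $\widehat M\to M$, biholomorphic over $M\setminus C$, and an effective divisor $Z$ whose support is the preimage of $C$, such that $\mathcal O(-Z)$ is positive. Let $s_Z$ be the canonical section of $\mathcal O(Z)$. As in [CM], add a rapidly growing smooth psh exhaustion to $\log|s_Z|^2$ and subtract a constant.

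This gives a continuous exhaustion $\phi:M\to[-\infty,\infty)$, smooth and strictly psh off $C=\{\phi=-\infty\}$, with $\widetilde D\subset\subset M_0:=\{\phi<0\}$. On $M_0\setminus C$ the form $i\partial\bar\partial\phi$ dominates a hermitian form of $N$, and $-\phi\lesssim1+\log(1/\delta)$.

Next we smooth the distance (cf. [Na]). Lift a finite partition of unity near $\overline{M_0}$, subordinate to coordinate balls, to functions $\chi_\alpha$ on $M'$. Choose $x_\alpha\in\operatorname{supp}\chi_\alpha$ and put $\tau_z=1+\sum d(z,x_\alpha)\chi_\alpha$. On $M_0'$, the difference $\tau_z-d(z,\cdot)$ and the first two derivatives of $\tau_z$ are bounded independently of $z$ and of the covering. After multiplying $\phi$ by a constant,
$$\phi\pm\tau_z\ \text{ are strictly psh on }M_0'\setminus C'.\tag{2.1}$$
We write $\tau=\tau_o$.

**Lemma 2.1.** *Let $G\subset M'\setminus C'$ be open, with closure $\overline G$ in $M'\setminus C'$, and let $F\in\mathcal O(G)\cap C(\overline G)$. Let $\psi$ be smooth and strictly psh near $\overline G$, with all sets $\overline G\cap\{\psi\ge s\}$ compact. Then for each $z\in\overline G$ there is $y\in\overline G\setminus G$ with $F(y)=F(z)$ and $\psi(y)\ge\psi(z)$.*

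**Proof.** Let $y$ maximize $\psi$ on $\{F=F(z)\}$. Inside $G$ this set is analytic, of dimension at least $n-1\ge1$ at each point. So $\psi$ has no local maximum on it there, and $y\notin G$. $\Box$

**2.2.** Let $\eta=\pm f[bD]^{0,1}$, with the sign for which $\bar\partial(\chi_DF)=\eta$ whenever $F$ is a holomorphic extension of $f$. Here $\chi_D$ is the characteristic function of $D$. The $CR$ condition says that $\bar\partial\eta=0$. Hence $\bar\partial u=\eta$ has a distribution solution on every coordinate ball.

Locally, a solution differs by a smooth function from the Bochner–Martinelli integral of a cut-off of $f$. This integral grows at most logarithmically at $bD$, and its jump across $bD$ converges locally uniformly to the density ([HL, Appendix B], [Ky, §3]). We thus have:

**(J)** *Every local solution of $\bar\partial u=\eta$ belongs to $L^2_{loc}$. If it vanishes outside $\overline D$, then $u|_D$ is continuous up to $bD$ with boundary values $f$.*

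**2.3. Proof of (a) and (b).** The function $u=\chi_D\hat f$ solves $\bar\partial u=\eta$ on $M'\setminus C'$; this is how $\hat f$ is constructed in Section 3. Let $u_0$ be a solution on a ball about $q\in C'$. Then $h=u-u_0$ is holomorphic off $C'$.

Suppose first that $C'=\{\zeta=0\}$ in coordinates $(x,\zeta)\in\mathbb C^{n-1}\times\mathbb C$ at $q$. Expand $h=\sum h_j(x)\zeta^{-j}$ on a small polydisc, and fix $\theta>A\sigma(f)$. By (1.1), on $S_\varepsilon=\{\varepsilon<|\zeta|<2\varepsilon\}$ we have
$$\log|u|\le L_f\big(A\log(1/\varepsilon)+O(1)\big).$$
So $|u|\le\varepsilon^{-\theta}$ on $S_\varepsilon$ for a sequence $\varepsilon\to0$. Along this sequence, orthogonality and $u_0\in L^2_{loc}$ give
$$\varepsilon^{2-2j}\int|h_j|^2\lesssim\int_{S_\varepsilon}|h|^2\lesssim\varepsilon^{2-2\theta}+o(1).$$
Hence $h_j=0$ for all integers $j>\theta$.

The other points of $C'$ lie in an analytic set of codimension at least two, which is removable. This proves (b). In case (a) we take $\theta<1$, so $h$ extends holomorphically at every $q$. Then $u$ extends to a solution on $M'$ that vanishes outside $\overline D$, and (J) applies. $\Box$

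**2.4. Proof of (c).** Here $f$ is bounded, so (a) applies, and (1.1) settles the case $p=\infty$.

Let $p<\infty$, and let $z_1,\dots,z_k\in D\setminus C'$ be distinct points of one fibre. The ordered $k$-tuples of distinct points in a common fibre form a covering of $M$. Take its component containing $z=(z_1,\dots,z_k)$, and let $G$ be the component of the preimage of $\widetilde D$ containing $z$.

The function $v(y)=\sum|\hat f(y_i)|^p$ is bounded and continuous on $\overline G$, and psh in $G$. By (2.1) for this covering, $v+\varepsilon(\phi-\tau_z)$ attains its maximum over $b\widetilde D$. Letting $\varepsilon\to0$, we get $v(z)\le\sup_{b\widetilde D}|f|_{p,x}^p$. By continuity this also holds over $\widetilde D\cap C$. Since $k$ is arbitrary, one inequality in (c) follows. The other follows from continuity and Fatou's lemma. $\Box$

**2.5. Sharpness.** Let $X$ be a compact smooth quotient of the ball $\mathbb B^{n-1}$, and let $N$ be the total space of $K_X^{-1}$. Its universal covering is $\mathbb B^{n-1}\times\mathbb C$, with coordinates $(x,\zeta)$. Put
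$$\tau_*=-\tfrac n2\log(1-|x|^2),\qquad \rho=\log|\zeta|+\tau_* .$$
Then $e^\rho$ is the invariant fibre norm, and $e^{2\rho}$ is strictly psh off the zero section $C$. Take $M=\{\rho<0\}$ and $\widetilde D=\{\rho<-1\}$.

Scale the invariant metric of the ball so that the distance from $0$ is $\tau_*+O(1)$, and give $N$ the connection metric. Then $d(o,\cdot)=\tau_*+O(1)$ and $\log\delta=\rho+O(1)$ on $M'$.

Lemma 2.1 with $\psi=\rho+e^{2\rho}-\tau_*$ gives (1.1) with $A=1$ for $z$ over a compact fundamental domain. Deck transformations then give it for all $z$. The $CR$ function $f=1/\zeta$ has $L_f(R)=R+O(1)$, and $\hat f=1/\zeta$ has a simple pole.

## 3. Proof of Theorem 1.2.

We use the bumping method of Andreotti and Grauert and their local extension theorem [AG, Théorème 10]:

*Let $\phi$ be smooth and strictly psh near $x\in\mathbb C^n$, $n\ge2$, possibly with $d\phi(x)=0$. Every small neighbourhood $B$ of $x$ contains a neighbourhood $V$ such that each holomorphic function on $B\cap\{\phi>\phi(x)\}$ agrees on $V\cap\{\phi>\phi(x)\}$ with a function holomorphic on $V$.*

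Since $V$ does not depend on the function, it serves all sheets at once.

Let $I$ be the set of $t\le0$ for which $\bar\partial u=\eta$ has a solution $u_t$ over $\{\phi>t\}$ that vanishes over $\{\phi>0\}$. Clearly $0\in I$. By the maximum principle, every component of $\{\phi>t\}$ meets $\{\phi>0\}$. Hence $u_t$ is unique, and $I$ is a closed interval.

Let $t\in I$ and $\phi(x)=t$. Choose a solution $u_B$ over a coordinate ball $B$ about $x$, and apply the local theorem to $u_t-u_B$ on each sheet. We obtain a solution $u_x$ over a geodesic ball $B(x,3\varepsilon_x)$ that equals $u_t$ where $\phi>t$.

Suppose that $B(x,\varepsilon_x)$ meets $B(y,\varepsilon_y)$ and $\varepsilon_y\le\varepsilon_x$. The second ball lies in $B(x,3\varepsilon_x)$, is connected, and meets $\{\phi>t\}$. So $u_x=u_y$ over it. The solutions over the smaller balls therefore glue with $u_t$. As $\{\phi=t\}$ is compact, $I$ contains a number less than $t$. Thus $I=(-\infty,0]$, and we have a solution $u$ on $M'\setminus C'$.

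Since $b\widetilde D$ is connected, so is the complement of $\overline{\widetilde D}\cup C$ in $M$. By the identity theorem $u$ vanishes over this complement, and then everywhere outside $\overline D$. By (J), $\hat f=u|_{D\setminus C'}$ is the required extension.

Now apply Lemma 2.1 with $G=D\setminus C'$ and $\psi=\phi-\tau_z$. It gives $y\in bD\setminus C'$ with $\hat f(z)=f(y)$ and
$$\tau_z(y)\le\tau_z(z)+\phi(y)-\phi(z)\le\tau_z(z)-\phi(z).$$
This implies (1.1). The same lemma, applied to the difference of two extensions, gives uniqueness. $\Box$

## 4. Proofs of Theorem 1.4 and Corollary 1.5.

From now on $C\cap b\widetilde D=\emptyset$, and no modification is needed in Section 2.1. Indeed, by [G], $\mathcal O(-Z)$ is positive on $M$ for $Z=C$ in Theorem 1.4, and for a suitable effective $Z$ in Theorem 1.6. Let $C_j$ be the components of $C$ and $s_j$ their canonical sections. Then $\phi-\sum m_j\log|s_j|^2$ is smooth for some $m_j>0$, and $\omega=i\partial\bar\partial\phi$ extends from $M\setminus C$ to a Kähler form on $M$. Put $U_t=\{\phi<-t\}\subset M'$.

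**4.1. Proof that (i) implies (ii).** We take a partial Legendre transform of $\Psi=\log^+|\hat f|$ in each chart and show that the results almost agree.

Let $E\subset D$ be a component of $C'$ across which $\hat f$ does not extend. By Laurent expansion and the connectedness of $E$, it extends across no open piece of $E$. Choose $\nu>0$ with $w(st)\lesssim w(s)t^\nu$ for $s,t\ge1$.

*Circle means.* Lift finitely many charts $(x,\zeta)$ in which $C=\{\zeta=0\}$, so that balls $V_\alpha\subset E$, relatively compact in the lifted charts, cover $E$. In each chart write $\phi=2m(\log|\zeta|+g(x,\zeta))$, where $m$ is the multiplicity of $E$. The function $g_\alpha(x)=g(x,0)$ is strictly psh.

For large $t$, let $\mu_\alpha(x,t)$ be the mean of $\Psi(x,\cdot)$ on the circle $|\zeta|=e^{-t-g_\alpha(x)}$. By (1.1), on this circle
$$0\le\Psi\lesssim w(\tau(x)+t)\lesssim\tau(x)^\nu t^\nu.\tag{4.1}$$

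*Comparison of charts.* Let $(X(x,\zeta),\,\zeta Y(x,\zeta))$ be the $\beta$-coordinates of the point with $\alpha$-coordinates $(x,\zeta)$. Then $g_\alpha=g_\beta+\log|Y(x,0)|$ on $E$. Let $J(x,\zeta)$ be the point with $\beta$-coordinates $(X(x,0),\zeta Y(x,0))$. Then $\mu_\beta$ is the mean of $\Psi\circ J$ on the circle that defines $\mu_\alpha$.

In $\alpha$-coordinates, $J=(x+O(\zeta),\,\zeta+O(\zeta^2))$. So in the coordinates $(x,\log\zeta)$ it differs from the identity by $O(e^{-t})$ in the $C^1$ norm. A subharmonic function with values in $[0,L]$ on a ball of fixed size has gradient of $L^1$ norm $O(L)$ on the ball of half the radius. With (4.1) this gives
$$\int_{V_\alpha\cap V_\beta}\int_t^{t+1}|\mu_\alpha-\mu_\beta|\lesssim\tau^\nu t^\nu e^{-t},$$
where $\tau$ is evaluated anywhere in $V_\alpha$.

The means are convex in $t$, hence $O(\tau^\nu t^\nu)$-Lipschitz on $[t,t+1]$. An $L$-Lipschitz function $h$ on a unit interval satisfies $\sup|h|\le\varepsilon^{-1}\int|h|+L\varepsilon$ for $0<\varepsilon\le1$. Taking $\varepsilon=e^{-t/2}$ and summing over unit intervals, we obtain
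$$\int_{V_\alpha\cap V_\beta}\ \sup_{s\ge t}|\mu_\alpha(x,s)-\mu_\beta(x,s)|\lesssim\tau^\nu e^{-t/3}.\tag{4.2}$$

*Legendre transforms.* For a large constant $T$ put
$$t_0=T+3\nu\log(T+\tau),\qquad u_\alpha(x)=\inf_{t>t_0(x)}\big(\mu_\alpha(x,t)-t/2\big).$$
Since $i\partial\bar\partial t_0=O(1/T)$, the domain $\{\log|\zeta|+g_\alpha+t_0<0\}$ over $V_\alpha$ is pseudoconvex. The function $u_\alpha-g_\alpha/2$ is the fibrewise infimum, over $\zeta\neq0$ in this domain, of the circle mean of $\Psi+\frac12\log|\zeta|$. By Kiselman's minimum principle [Ki], such an infimum of a rotation invariant psh function is psh or identically $-\infty$.

The second case does not occur. For some $x\in V_\alpha$ the singularity of $\hat f(x,\cdot)$ at $0$ is not removable. If the convex function $\mu_\alpha(x,\cdot)$ has finite limiting slope, the sub-mean inequality gives $\Psi(x,\cdot)=O(t)$. The singularity is then a pole, and the slope is its order. In any case the limiting slope is at least $1$, so $u_\alpha(x)>-\infty$.

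Therefore $\Delta u_\alpha\ge c>0$, with $c$ independent of $T$ and $\alpha$. By (4.2) and (4.1),
$$\|u_\alpha-u_\beta\|_{L^1(V_\alpha\cap V_\beta)}\lesssim e^{-T/3},\qquad u_\alpha\le c_T\,w(\tau).\tag{4.3}$$

*Gluing.* Let $v=\sum\chi_\alpha u_\alpha$, where $(\chi_\alpha)$ is a lifted partition of unity subordinate to $(V_\alpha)$. Then
$$\Delta v=\sum\chi_\alpha\Delta u_\alpha+e,\qquad e=\sum[\Delta,\chi_\alpha](u_\alpha-v).$$
On the compact manifold $r(E)$ choose a parametrix $Q$, so that $\Delta Q=\mathrm{Id}-S$ with $S$ smoothing. Take the kernels supported so near the diagonal that both operators lift to $E$.

The operators $Q[\Delta,\chi_\alpha]$ have order $-1$, so they are bounded on $L^1$. By (4.3), $Qe$ is uniformly bounded in $L^1$ on unit balls, and $|Se|\lesssim e^{-T/3}$. For large $T$ the function $u=v-Qe$ thus satisfies $\Delta u\ge c+Se\ge c/2$. The sub-mean inequality and (4.3) give $u\lesssim w(\tau)$. A multiple of $u$ satisfies (ii). $\Box$

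**4.2.** In this subsection and the next, $n=2$ and $C$ has simple normal crossings. A *regular chart* is a lift of one of finitely many fixed unit bidiscs, each relatively compact in a coordinate patch where $C=\{z_2=0\}$. In such a chart put
$$\Omega=i\,dz_1\wedge d\bar z_1+|z_2|^{-2}\,i\,dz_2\wedge d\bar z_2 .$$
Fix $\kappa>0$ with $4\kappa m_j\le1$ for all $j$. Call a smooth $W>0$ *slow* if $|\nabla W|+|\nabla^2W|\le\varepsilon_0W$. Here $\varepsilon_0$ is so small that this implies $i\partial\bar\partial\log W\ge-\kappa\omega/2$ over $M_0$.

**Lemma 4.1.** *Let $W$ be slow and let $\Theta$ be a smooth real $(1,1)$-form whose restriction to each component of $C'$ is nonnegative.*

*(a) $We^{\kappa\phi}$ is psh, and $i\partial\bar\partial(We^{\kappa\phi})\gtrsim W|z_2|^{1/2}\Omega$ in regular charts.*

*(b) If the coefficients of $\Theta$ have $C^1$ norm at most $L$ in a regular chart, then $\Theta\gtrsim-L|z_2|\Omega$ there.*

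*(c) Suppose that $|\Theta|+|\nabla\Theta|\lesssim W$ on some $U_t$, and that $\Theta\ge0$ over a neighbourhood of the nodes of $C$. Then $\Theta+K\,i\partial\bar\partial(We^{\kappa\phi})\ge0$ on $U_t\setminus C'$ for large $K$ and $t$.*

**Proof.** Put $H=\log W+\kappa\phi$. Then $i\partial\bar\partial e^H\ge e^H(\kappa\omega/2+i\partial H\wedge\bar\partial H)$. In a regular chart, $\partial H=\kappa m_j\,dz_2/z_2+O(1)$ and $e^{\kappa\phi}\gtrsim|z_2|^{1/2}$. This gives (a).

For (b), use $\Theta_{1\bar1}\gtrsim-L|z_2|$ and $2|\xi_1\xi_2|\le|z_2||\xi_1|^2+|\xi_2|^2/|z_2|$.

For (c), cover the rest of $C$ by regular charts and combine (a) and (b). $\Box$

**4.3.** The following proposition turns psh functions into counterexamples.

**Proposition 4.2.** *Let $P$ be continuous and psh on $M_0'$, and positive off $C'$. Let $G\subset D$ be a component of some $U_t$. Let $\Psi$ be continuous on $G\setminus C'$ and psh where it is positive. Assume that $\Psi\lesssim P$ on $G\setminus U_{t+1}$, and that $\Psi=-b\log|z_2|+O(1)$, $b>0$, near a regular point $q\in C'\cap G$. Then there is a non-extendable $CR$ function $f$ with*
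$$\log|f(y)|\lesssim1+\sup\{P(z):\ z\in M_0',\ d(y,z)\le1\}.$$

**Proof.** For large $c$, put $\Phi=\max(\Psi,cP)$ in $G$ and $\Phi=cP$ elsewhere. This function is psh on $Y=M_0'\setminus C'$ and equals $\Psi$ near $q$. The manifold $Y$ carries the complete Kähler metric $-i\partial\bar\partial\log(-\phi)$.

Centre the coordinates at $q$, and let $\chi$ be a cut-off function with small support, equal to $1$ near $q$. Put
$$V=m\Phi+k\phi+4\chi\log|z|.$$
Choose $k$ so large that $i\partial\bar\partial V+\operatorname{Ric}\omega\ge\omega$ for all $m>0$. Then choose $m$ so that $m\Phi+k\phi=-2\log|z_2|+O(1)$ near $q$.

On a manifold admitting a complete Kähler metric, this curvature inequality makes every closed $(0,1)$-form in $L^2(e^{-V}\omega^2)$ equal to $\bar\partial v$ for some $v\in L^2(e^{-V}\omega^2)$ [De, Théorème 5.1]. Apply this to $z_2^{-1}\bar\partial\chi$.

Near $q$, the function $z_2v$ is holomorphic off $C'$ and square integrable with weight $|z|^{-4}$. So it extends holomorphically and vanishes at $q$. Hence $F=\chi/z_2-v\in\mathcal O(Y)$ has a pole. By the uniqueness in Theorem 1.2, $f=F|_{bD}$ is not extendable. The estimate follows from the sub-mean inequality on balls of fixed radius. $\Box$

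**4.4. Proof that (ii) implies (i) for $n=2$.** Mollifying $\log w(e^s)$, we may assume that $t|w'|+t^2|w''|\lesssim w$. Then $W=w(T+\tau)$ is slow for large $T$.

Let $u$ be given on the component $E$. Pull back a constant curvature metric from $r(E)$. On the universal covering of $E$, convolve $u$ with a smooth radial probability density that is supported in the unit ball and positive on the closed ball of radius $1/2$. This commutes with isometries and with the Laplacian. The result $u_1$ therefore descends to $E$, and $i\partial\bar\partial u_1\gtrsim\omega|_E$, $u_1\lesssim W$.

For large $c$, the function $u_0=u-cW(x)$ is negative and subharmonic on $B(x,3)$. The sub-mean inequality on balls of radius $2$ gives
$$\int_{B(x,1)}|u_0|\lesssim\int_{B(x,1/2)}|u_0|\lesssim W(x)+|u_1(x)|.$$
Replacing $u$ by a multiple of $u_1$, we may thus assume
$$i\partial\bar\partial u\ge\omega|_E,\qquad u\lesssim W,\qquad|\nabla^ku|\lesssim W+|u|\quad(k\le3).$$
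In particular, $W+|u|$ varies by a bounded factor on unit balls.

Let $\pi$ be the lift of a smooth tubular retraction onto $r(E)$. On the component $G$ of $U_t$ containing $E$, put
$$\Psi=u\circ\pi-\phi+KWe^{\kappa\phi}.$$
At a point where $\Psi>0$, $\phi\le-1$ and $Ke^{\kappa\phi}\le1$, we have $u\circ\pi>\phi-W$. Hence $W+|u\circ\pi|\lesssim W|\phi|$ there, and Lemma 4.1(b) gives
$$i\partial\bar\partial(u\circ\pi)-\omega\gtrsim-W|\phi||z_2|\,\Omega\gtrsim-W|z_2|^{1/2}\Omega ,$$
with constants independent of $K$.

Choose $K$ by Lemma 4.1(a), and then $t$ large with $Ke^{-\kappa t}\le1$. Now $\Psi$ is psh where it is positive, and Proposition 4.2 with $P=We^{\kappa\phi}$ gives (i). $\Box$

**4.5. Proof of Corollary 1.5.** Take $o\in C'$. Let $\rho\ge1$ be the intrinsic distance from $o$ in $C'$, smoothed as in Section 2.1. By cocompactness, $\rho$ is comparable to $1+d(o,\cdot)$.

Let $H_t=e^{t\Delta}$, and let $\ell=\lim t^{-1}H_t\rho$ be the linear drift of Brownian motion. Karlsson and Ledrappier [KL] proved that on a regular covering of a compact manifold, $\ell=0$ if and only if all bounded harmonic functions are constant. So it suffices to show that (ii) holds for $w(t)=t$ exactly when $\ell>0$.

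Assume (ii). Stopping Brownian motion on an exhaustion and passing to the limit gives $u(x)+t\lesssim H_t\rho(x)$. Hence $\ell>0$.

The converse is an averaging argument in the spirit of [KL]. The functions $\Delta H_t\rho=H_t\Delta\rho$ are uniformly bounded. For each deck transformation $\xi$, the triangle inequality gives $|H_t\rho\circ\xi-H_t\rho|\lesssim\rho(\xi o)$.

Let $B_1\subset\subset B_2$ be balls, with $B_1$ containing a fundamental domain. Then $\sup_{B_2}H_t\rho-\sup_{B_1}H_t\rho$ is bounded in $t$. Harnack's inequality for $\sup_{B_2}H_t\rho-H_t\rho$ now bounds the oscillation of $H_t\rho$ on $B_1$. Hence
$$u_T=\frac1T\int_0^T\big(H_t\rho-H_t\rho(o)\big)\,dt$$
satisfies $|u_T|\lesssim\rho$ uniformly in $T$. Also $\Delta u_T=(H_T\rho-\rho)/T\to\ell$ boundedly. A weak limit $u$ has $\Delta u=\ell$ and $|u|\lesssim\rho$, which gives (ii) if $\ell>0$. $\Box$

## 5. Proof of Theorem 1.6.

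**5.1.** The curve $C'$ is the universal covering of $C$, so it is a tree of spheres, planes and discs. Its inclusion in $M'$ is a quasi-isometry, by cocompactness.

Fix a root component $E_0$ and a regular point $p_0\in E_0$. We may take $o=p_0$. Each component $E$ is the end of a unique chain $E_0,\dots,E_k=E$ of distinct components. Put $k(E)=k$, and let $p_E$ be the node $E_{k-1}\cap E_k$, with $p_{E_0}=p_0$.

*Logarithmic poles.* Give $\mathcal O(C_j)$ a metric with positive curvature near the nodes. Let $\vartheta$ be smooth and convex, zero on $(-\infty,0]$ and of slope $1$ on $[1,\infty)$. For large $c$, put $\lambda_j=\vartheta(-\log|s_j|^2-c)$ on $M_0$. This function is supported in a thin tube about $C_j$.

The form $\theta_j=i\partial\bar\partial\lambda_j$ extends smoothly across $C_j$ as a curvature form of $\mathcal O(C_j)$. It is semipositive near the other components and positive at the nodes on $C_j$. For $E$ over $C_j$, let $\lambda_E$ and $\theta_E$ be the lifts to the tube about $E$, extended by zero, and put $m_E=m_j$. We take the tubes so thin that two lifted tubes meet only if their components do.

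*Extension from $C'$.* Let $u$ be continuous on $C'$ and smooth on each component. Extend it by $u(z_1,0)$ in regular charts, and by $u(z_1,0)+u(0,z_2)-u(0,0)$ in charts at the nodes. Glue these extensions by a lifted partition of unity that uses only the node chart near each node. This gives an extension $\tilde u$ to some $U_t$.

If the derivatives of $u$ of orders $1,2,3$ are at most $L$ in the nearby charts, then those of $\tilde u$ are $O(L)$. Near a node, $i\partial\bar\partial\tilde u$ is the sum of the pullbacks of $i\partial\bar\partial u$ from the two branches.

**5.2. Extension.** For $g\ge2$ we apply Theorem 1.1. Let $g\le1$. We construct a function $\psi$ for Lemma 2.1 whose multiplicities increase along the tree.

Put $a_E=e^{\varepsilon k(E)}$ and $a=\exp\big(\varepsilon\sum k(E)\chi_E\big)$, where $(\chi_E)$ is a lifted partition of unity subordinate to the tubes. On the tube about $E$ we have $a_E=a(1+O(\varepsilon))$. Also $|\nabla a|+|\nabla^2a|\lesssim\varepsilon a$.

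Write $\phi=-\sum m_j\lambda_j+h+c_0$, with $h$ smooth and $h\le-1$ near $C$. Set
$$\psi_0=-\sum a_Em_E\lambda_E+ah .$$
For small $\varepsilon$ we have, on $U_t\setminus C'$,
$$i\partial\bar\partial\psi_0=a(\omega+O(\varepsilon))\ge a\omega/2,\qquad\psi_0\le\min(-a,\ \phi-c_0).$$

Define $v$ on $C'$ inductively, starting from $v(p_0)=0$. On a sphere $E$, let $v=v(p_E)$. On a plane $E$, with a flat metric pulled back from $C$, let
$$v(x)=v(p_E)+a_E|x-p_E|^2 .$$
Then $i\partial\bar\partial v\lesssim a\omega$ on each component. For $j=1,2,3$ and $\Lambda\ge1$,
$$|\nabla^jv|\lesssim a+\sqrt{av}\le2\Lambda^{-1/2}(v+\Lambda a),$$
with constants independent of $\varepsilon\le1$ and $\Lambda$. So we can fix $\varepsilon$ small and $\Lambda$ large such that $W=\tilde v+\Lambda a$ is slow and is comparable to $v+\Lambda a$ at nearby points of $C'$.

Let $x\in E$, and let $l_i$ be the length of the segment crossed in $E_i$ on the way from $p_0$ to $x$, with $l_i=0$ for spheres. Then
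$$v(x)=\sum e^{\varepsilon i}l_i^2,\qquad\tau(x)\lesssim1+k(E)+\sum l_i .$$
For $g=1$, the Cauchy–Schwarz inequality gives $\tau^2\lesssim W$. For $g=0$ we get $e^{c\tau}\lesssim a$ for some $c>0$. In both cases $\gamma(c\tau)\lesssim W$.

For large $c_1$, the form $c_1a\omega-i\partial\bar\partial\tilde v$ satisfies the hypotheses of Lemma 4.1(c). Take $c_2>2c_1+\Lambda+1$. Then, for large $K$ and $t$,
$$\psi=c_2\psi_0-\tilde v+KWe^{\kappa\phi}$$
is strictly psh near $\overline{U_t}\setminus C'$. Increase $t$ so that $Ke^{-\kappa t}\le1/2$ and $\overline{U_t}\subset D$. Then $\psi\le\psi_0-W/2$ on $\overline{U_t}\setminus C'$, so the superlevel sets of $\psi$ there are compact.

Near each regular point of $C'$ on $E_0$ we have $\psi=c_2\phi+O(1)$. Fix $\theta>0$ with $4\theta c_2m_{E_0}\le1$. Suppose that $L_f(R)\le\gamma(b_0R)$ for large $R$. If $b_0$ is small enough, (1.1) gives, on $\{\phi=-t\}$,
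$$\log|\hat f|\le\gamma(2b_0\tau)+O(1)\le-\theta\psi+O(1).$$
By Lemma 2.1, $\log|\hat f|\le-\theta\psi+O(1)$ throughout $U_t\setminus C'$. Hence $\hat f=O(\delta^{-1/2})$ near the regular points on $E_0$, and $\hat f$ extends across them.

Up to deck transformations there are finitely many choices of $E_0$, and moving $o$ only shifts $R$ by a constant. So one $b_0$ serves all components. The nodes are isolated points, hence removable. $\Box$

**5.3. A counterexample for $g\ge1$.** Let $E_0$ lie over a component of genus $g$, with uniformizing coordinate $x$ centred at $p_0$. On $E_0$ let $u$ be a large multiple of $|x|^2$ if $g=1$, and of $-\log(1-|x|^2)$ if $g\ge2$. Extend $u$ continuously by a constant on each branch of the tree attached to $E_0$.

For large $T$ the function $W=\gamma(T+\tau)$ is slow. The function $u$ and its derivatives up to order three are $O(W)$. The form $\theta_{E_0}+i\partial\bar\partial\tilde u$ satisfies the hypotheses of Lemma 4.1(c). Hence
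$$\Psi=\lambda_{E_0}+\tilde u+KWe^{\kappa\phi}$$
is psh on some $U_t\setminus C'$. Proposition 4.2 with $P=We^{\kappa\phi}$ gives the required $f$. $\Box$

**5.4. A counterexample for $g=0$.** The tree is now infinite and locally finite, so it contains a ray $E_0,E_1,\dots$. Choose $T>\max|C_j\cdot C_j|$. The form $\theta_{E_i}+T\theta_{E_{i+1}}$ has positive integral over $E_i$. So there is a smooth function $u_i$ on $E_i$ with
$$(\theta_{E_i}+T\theta_{E_{i+1}})|_{E_i}+i\partial\bar\partial u_i>0 .$$

We may take $u_i$ constant near each node. To do so, add a small multiple of a cut-off logarithmic pole at each node, and take the regularized maximum with a very negative constant. The inequality persists because $\theta_{E_i}>0$ at the nodes.

Extend $u_i$ smoothly to a neighbourhood of $E_i$, keeping it constant near the nodes. Add to it $K\chi|s_j|^2$, where $E_i$ lies over $C_j$. Here $\chi\ge0$ vanishes near the nodes, and equals $1$ outside small neighbourhoods of them on which $u_i$ is constant and $\theta_{E_i}>0$. For large $K$, the form $\theta_{E_i}+T\theta_{E_{i+1}}+i\partial\bar\partial u_i$ is then positive definite at every point of $E_i$.

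Since the dual graph is a tree, there is a smooth function $u$ near $C'$ that equals $T^iu_i+\mathrm{const}$ near $E_i$ and is constant near each component off the ray. Put
$$\Psi=u+\sum_{i\ge0}T^i\lambda_{E_i}.$$
Near $E_i$, its Levi form is $T^i$ times the positive form above, plus $T^{i-1}\theta_{E_{i-1}}\ge0$ if $i\ge1$. Near the other components it is also semipositive.

Up to deck transformations, factors $T^i$ and additive constants, only finitely many configurations occur. Making the same choices for equivalent configurations, we find that $\Psi$ is defined and psh on some $U_t\setminus C'$.

Near a component $E$ we have $\Psi\lesssim T^{k(E)}$ on $U_t\setminus U_{t+1}$, and $k(E)\lesssim\tau$. By (2.1), Proposition 4.2 applies with $P=e^{b(\phi+\tau)}$ for large $b$. It gives a non-extendable $f$ with $L_f(R)\lesssim e^{bR}$. This completes the proof of Theorem 1.6. $\Box$
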